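# The optimal rank theorem for indecomposable Cohen–Macaulay modules in dimension one

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a one-dimensional analytically unramified local ring with minimal primes $P_1,\dots,P_s$. A maximal Cohen–Macaulay (MCM) module is a nonzero finitely generated torsion-free module $L$. Its *rank* is $(r_1,\dots,r_s)$, where $r_i=\dim_{R_{P_i}}L_{P_i}$. Suppose that $R/P_1$ has infinite Cohen–Macaulay type. Which tuples must be ranks of indecomposable MCM modules?

**Previous results.** Building on work of Wiegand [W1, W2] and Karr–Wiegand [KW], Crabbe and Saccon [CS] realized every nonzero tuple with $r_i\le r_1$ for all $i$. When $k$ is infinite, they obtained $|k|$ isomorphism classes of each such rank. The best result known to me extends the range to $r_i\le 2r_1$; see Saccon [S] and Baeth–Saccon [BS]. (I quote this extension from memory and do not use it.)

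**New results.** We find the exact range. It depends on the multiplicity $e$ of $R/P_1$, which is at least $3$. Put
$$c(3)=\frac{12}5,\qquad c(e)=\frac{e(e-2)}{e-1}\quad(e\ge4),$$
$$C_e=\{(r,n)\in\mathbb Z^2: r\ge1,\ 0\le n\le c(e)r\},$$
and
$$\Sigma_3=C_3\cup\{(0,1),(1,3),(2,5),(2,6)\},\qquad 
\Sigma_e=C_e\cup\{(0,1),(1,e-1),(1,e)\}\quad(e\ge4).$$

**Theorem 1.** *Suppose $R/P_1$ has infinite Cohen–Macaulay type and multiplicity $e$. Let $r_1,\dots,r_s$ be nonnegative integers, and let $n=\max_{i\ge2}r_i$, with $n=0$ if $s=1$.*

1. *If $(r_1,n)\in\Sigma_e$, there is an indecomposable MCM $R$-module of rank $(r_1,\dots,r_s)$.*
2. *If $(r_1,n)\in C_e$ and $k$ is infinite, there are exactly $|k|$ isomorphism classes of such modules.*

**Theorem 2.** *Let $K/k$ be an extension of finite fields of degree $e\ge3$. Put*
$$A=k+kx+x^2K[[x]]\quad(e=3),\qquad A=k+xK[[x]]\quad(e\ge4).$$
*Then $A$ has multiplicity $e$ and infinite Cohen–Macaulay type. The set of ranks of indecomposable MCM modules over the complete ring $A\times_k k[[y]]$ is exactly $\Sigma_e$.*

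Thus no pair can be added to $\Sigma_e$ in Theorem 1. This holds for every $s\ge2$, since we can adjoin further branches and give them rank zero. In particular, **the best constant in the Crabbe–Saccon theorem is $12/5$**, and in multiplicity $e\ge4$ it is $e-1-\frac1{e-1}$.

We use the following published results.

* **(DR)** A one-dimensional analytically unramified local ring $R$ has finite Cohen–Macaulay type if and only if $\overline R$ is generated by three elements as an $R$-module and $(\mathfrak m\overline R+R)/R$ is cyclic. This is due to Drozd–Roĭter, Green–Reiner, Wiegand and Çimen; see [LW, Theorem 2.1].

The next three concern quivers without oriented cycles over an algebraically closed field.

* **(Q1)** The Tits form satisfies $q\le1$ on the dimension vector of an indecomposable representation. If $q=1$, the dimension vector determines the indecomposable [K].
* **(Q2)** For the Kronecker quiver with $m\ge3$ arrows, the general representation of dimension $(n,r)$ is indecomposable if $n^2+r^2-mnr<0$ [K].
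* **(Q3)** An indecomposable representation of an extended Dynkin quiver with nonzero defect has no self-extensions, and hence has a dense orbit [DlR].

## 2. Flags, pairs and modules

### Flags

Let $D$ be a finite-dimensional commutative Frobenius $k$-algebra. A *flag* $X$ of length $l$ is a finitely generated projective $D$-module $W=W_X$ with a chain of $k$-subspaces
$$0=F_0\subseteq F_1\subseteq\dots\subseteq F_l=W.$$
Put $\operatorname{gr}_jX=F_j/F_{j-1}$ and $a_j=\dim_k\operatorname{gr}_jX$. Morphisms are $D$-linear maps preserving the chains. A sequence is *exact* if it is exact on every $F_j$. The *dual* flag is $\operatorname{Hom}_k(W,k)$ with the subspaces $F_{l-j}^\perp$.

Let $\mathfrak p(X,Y)$ be the space of $k$-linear maps preserving the chains. Define $\operatorname{Ext}(X,Y)$ by the exact sequence
$$0\to \operatorname{Hom}(X,Y)\to \operatorname{Hom}_D(W_X,W_Y)\to
\frac{\operatorname{Hom}_k(W_X,W_Y)}{\mathfrak p(X,Y)}\to \operatorname{Ext}(X,Y)\to0. \tag{1}$$
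This group classifies extensions of flags. The class of $\xi$ corresponds to $W_Y\oplus W_X$ with subspaces $\{(v+\xi u,u):v\in F_jY,\ u\in F_jX\}$.

The quotient term in (1) has a natural filtration with factors $\operatorname{Hom}_k(\operatorname{gr}_iX,\operatorname{gr}_jY)$ for $i<j$. The snake lemma therefore gives the usual six-term Hom–Ext sequences, ending in zero. Moreover,
$$\langle X,Y\rangle:=\dim\operatorname{Hom}(X,Y)-\dim\operatorname{Ext}(X,Y)
=\dim_k\operatorname{Hom}_D(W_X,W_Y)-\sum_{i<j}a_i(X)a_j(Y). \tag{2}$$

Let $e=\dim_kD$. Unless stated otherwise, **flags have length $3$ if $e\ge4$, and length $5$ if $e=3$.** Put
$$n(X)=\sum_{j\text{ even}}a_j,\qquad d(X)=\sum_{j\text{ odd}}a_j.$$
A flag has *type $(r,n)$* if $W$ is free of rank $r$, $DF_2=W$, and $n(X)=n$.

### From flags to modules

Write $R_i=R/P_i$. A *pair of type $(r,n)$* consists of an MCM $R_1$-module $M$ of rank $r$ and a submodule $M'\supseteq\mathfrak mM$ with $\dim_kM/M'=n$. Morphisms of pairs are module maps preserving the submodules.

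**Lemma 3.** *Let $n=\max_{i\ge2}r_i$. Each indecomposable pair of type $(r_1,n)$ gives an indecomposable MCM $R$-module of rank $(r_1,\dots,r_s)$. Nonisomorphic pairs give nonisomorphic modules.*

*Proof.* We may assume $s\ge2$ and $r_2=n$. Choose surjections $\pi_i:M\to k^{r_i}$ for $i\ge2$, with $\ker\pi_2=M'$. Set
$$L=\Big\{(m,y_2,\dots,y_s)\in M\oplus\bigoplus_{i\ge2}R_i^{r_i}:\ \pi_i(m)=y_i\bmod\mathfrak m\Big\}.$$
This module has the required rank and projects onto each factor. Homomorphisms between such modules act componentwise, as one sees by localizing at the minimal primes. The submodule $M'$ consists of those $m$ for which $(m,0)$ lies in the projection of $L$ to the first two factors. Hence homomorphisms induce morphisms of pairs.

Let $f$ be an idempotent endomorphism of $L$. Replacing $f$ by $1-f$ if necessary, assume it induces zero on $M$. Then $f(L)\subseteq\bigoplus_{i\ge2}\mathfrak mR_i^{r_i}$. By Nakayama's lemma, $f$ induces zero on every factor. ∎

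The normalization $\overline R_1$ is a semilocal principal ideal domain. So $D=\overline R_1/\mathfrak m\overline R_1$ is an Artinian principal ideal ring, and hence is Frobenius. Each $\mathfrak m^i\overline R_1/\mathfrak m^{i+1}\overline R_1$ is isomorphic to $D$, so $\dim_kD=e$.

**Lemma 4.** *Suppose $R_1$ has infinite Cohen–Macaulay type. Each flag of type $(r,n)$ over $D$, with $r\ge1$, gives a pair of type $(r,n)$. The construction preserves indecomposability and nonisomorphism.*

*Proof.* Put $G=\overline R_1^{\,r}$ and identify $W$ with $G/\mathfrak mG$. If $e\ge4$, let $M'$ and $M$ be the preimages of $F_1$ and $F_2$.

Let $e=3$. By (DR), the image of $\mathfrak mR_1$ in the three-dimensional space $\mathfrak m\overline R_1/\mathfrak m^2\overline R_1$ has codimension at least two. It is therefore spanned by the image of one element $x\in\mathfrak mR_1$. Thus
$$\mathfrak m\overline R_1=x\overline R_1,\qquad \mathfrak mR_1\subseteq xR_1+x^2\overline R_1. \tag{3}$$
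Lift to $G$ a $k$-basis of $W$ adapted to the flag. Let $G_j$ be the $R_1$-span of the lifts of the basis vectors in $F_j$. Put
$$M'=G_1+xG_3+x^2G,\qquad M=G_2+xG_4+x^2G.$$
By (3), $\mathfrak mM\subseteq M'$ and $G_j\cap xG\subseteq xG_j+x^2G$. It follows that the images in $W$ of
$$M',\qquad M,\qquad G\cap x^{-1}M',\qquad G\cap x^{-1}M \tag{4}$$
are $F_1,F_2,F_3,F_4$, respectively. In particular, $\dim_kM/M'=a_2+a_4$.

In both cases $\overline R_1M=G$, so morphisms of pairs induce morphisms of the original flags. An idempotent endomorphism of $G$ that is $0$ or $1$ modulo $\mathfrak mG$ is itself $0$ or $1$. ∎

## 3. Construction over an infinite field

In this section $k$ is infinite and $D$ is any commutative Frobenius $k$-algebra of dimension $e\ge3$.

**Proposition 5.** *For $(r,n)\in C_e$, there are $|k|$ nonisomorphic indecomposable flags of type $(r,n)$.*

We use the following observation.

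$(*)$ *A $k$-subspace generating a free $D$-module of rank $r$ contains a $D$-basis.*

Indeed, over $\bar k$, any $r$ general vectors in the subspace form a basis modulo each of the finitely many maximal ideals. This nonempty open condition has a $k$-rational solution.

**Lemma 6.** *One of the following holds.*

* *(i) Some $\alpha\in D$ has $1,\alpha,\alpha^2$ linearly independent.*
* *(ii) The characteristic is $2$, all squares in $D$ lie in $k$, and some $\alpha,\beta$ have $1,\alpha,\beta,\alpha\beta$ linearly independent.*

*If $e\ge4$, then for general $\alpha,\beta$ there is a hyperplane $H\subset D$ that contains $1,\alpha,\beta$ and contains no nonzero ideal.*

*Proof.* The dichotomy can be checked over $\bar k$. Suppose (i) fails there. Then $D$ is local. Otherwise $D=D'\times D''$ with $\dim D'\ge2$, and an element $(\alpha',\lambda)$ with $\alpha'$ nonscalar and $\lambda$ a general scalar satisfies (i).

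Every element of the maximal ideal now has square zero. The socle is one-dimensional, so two such elements satisfy $\alpha\beta\ne0$. Then $0=(\alpha+\beta)^2=2\alpha\beta$, and (ii) follows.

Over $\bar k$, the algebra has finitely many minimal ideals, each a line different from $\bar k\cdot1$. If $e\ge4$, a general subspace $\langle1,\alpha,\beta\rangle$ contains none of them. Its annihilator therefore generates $D^*\cong D$. By $(*)$ the annihilator contains a generator, whose kernel is the required $H$. ∎

### An auxiliary flag

If $e\ge4$, let $B$ be the flag with $F_1=0$ and $F_2=W_B=D$, and put $\Lambda=D$.

If $e=3$, Lemma 6 gives $D=k[\alpha]$. Let $f(T)=T^3+\gamma_1T^2+\gamma_2T+\gamma_3$ be the minimal polynomial of $\alpha$. Put
$$W_B=D[z]\big/\big(z^2+\alpha z+\alpha^2+\gamma_1(z+\alpha)+\gamma_2\big). \tag{5}$$
The relation is the divided difference of $f$, so $f(z)=0$ and the ring is symmetric in $\alpha$ and $z$. With $\Lambda=k[z]\cong D$, we have
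$$W_B=D\oplus Dz=\Lambda\oplus\Lambda\alpha .$$
Let $B$ be the flag with $F_1=0$, $F_2=F_3=\Lambda$ and $F_4=W_B$.

Thus $B$ has type $(1,e)$ if $e\ge4$, and type $(2,6)$ if $e=3$. In both cases every $\operatorname{gr}_jB$ is free over $\Lambda$, and
$$\operatorname{End}(B)=\Lambda,\qquad \operatorname{Ext}(B,B)=0. \tag{6}$$
To check the first equality for $e=3$, subtract from an endomorphism $\varphi$ multiplication by $\varphi(1)$, so that $\varphi(1)=0$. Both $\varphi(z)$ and $\varphi(z^2)=-(\alpha+\gamma_1)\varphi(z)$ lie in $\Lambda$, so $\varphi(z)=0$. The second equality follows because (2) gives $\langle B,B\rangle=e$.

### Flags orthogonal to $B$

Put $c_0=2$ if $e=3$, and $c_0=e-2$ otherwise.

**Lemma 7.** *If $r\ge1$ and $0\le n\le c_0r$, there are $|k|$ nonisomorphic indecomposable flags $X$ of type $(r,n)$ with $\operatorname{Hom}(X,B)=\operatorname{Hom}(B,X)=0$.*

*Proof.* Let $J_t$ be the $r\times r$ Jordan block with eigenvalue $t\in k$. For linearly independent $1,\alpha,\beta\in D$, put
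$$\Theta_t=\alpha I+\beta J_t,\qquad V_t=k^r\oplus\Theta_tk^r\subseteq D^r.$$
These subspaces, and the calculation in Case 2, come from [W1, KW, CS]. Comparing coefficients of $1,\alpha,\beta$ shows that
$$\sigma\in M_r(k),\quad \sigma V_t\subseteq V_u\quad\Longrightarrow\quad \sigma J_t=J_u\sigma. \tag{7}$$
Such a $\sigma$ is zero if $t\ne u$, and lies in the local ring $k[J_0]$ if $t=u$.

*Case 1: $e=3$.* Take $\alpha$ as in (5) and $\beta=\alpha^2$. Set $F_2=k^r$ and $F_3=V_t$. Choose $F_1$ and $F_4$ so that $a_2+a_4=n$, which is possible since $n\le2r$. By (7), these flags are indecomposable and pairwise nonisomorphic.

A morphism $B\to X$ sends $1,z,z^2$ into $k^r$. Applying it to the relation in (5) and comparing coefficients of $\alpha^2$ and $\alpha$ shows that it is zero.

A morphism $X\to B$ is given by a row $v\in\Lambda^r$ with $v\Theta_t\in\Lambda^r$. Since $\alpha^2\equiv-(z+\gamma_1)\alpha\pmod\Lambda$, we get $v\big(I-(z+\gamma_1)J_t\big)=0$. This matrix is invertible for all but finitely many $t$.

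In the remaining cases $e\ge4$. The two Hom groups then vanish whenever $F_1$ generates $W$ and $F_2$ contains no nonzero $D$-submodule.

*Case 2: $e\ge4$ and $n\le r$.* Choose general $\alpha,\beta$, and $H$ as in Lemma 6. Then $1,\alpha,\beta,w$ are independent, where $w=\alpha^2$ in case (i) and $w=\alpha\beta$ in case (ii). Since $2r+n\le(e-1)r$, we can choose
$$F_1=V_t\subseteq F_2\subseteq H^r,\qquad a_2=n.$$
Both Hom groups vanish.

Choose a linear form $\ell$ on $D$ that kills $1,\alpha,\beta$ and has $\ell(w)=1$. If $\varphi\in M_r(D)$ sends $V_t$ into $V_u$, there are matrices $\sigma,\tau,\mu,\rho$ over $k$ with
$$\varphi=\sigma+\Theta_u\tau,\qquad \sigma\Theta_t+\Theta_u\tau\Theta_t=\mu+\Theta_u\rho. \tag{8}$$
Applying $\ell$ entrywise gives $\ell(\Theta_u\tau\Theta_t)=0$. As an operator on $\tau$, the left side is the scalar
$$g(u,t)=\ell\big((\alpha+u\beta)(\alpha+t\beta)\big)$$
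plus a nilpotent operator. So if $g(u,t)\ne0$, then $\tau=0$ and (7) applies.

In case (i), $g(0,0)=1$, so $g(t,t)\ne0$ for all but finitely many $t$. For each such $t$, the flag is indecomposable and is isomorphic to only finitely many others in the family.

In case (ii), $g(u,t)=u+t$, so the flags are pairwise nonisomorphic. For $u=t$, the equation for $\tau$ says that it commutes with $J_t$. Hence $\Theta_t\tau\Theta_t=\tau\Theta_t^2\in k[J_0]$, and (8) gives $\sigma\in k[J_0]$. Then $\varphi^2=\sigma^2+\Theta_t^2\tau^2\in k[J_0]$, so every idempotent is trivial.

*Case 3: $e\ge4$ and $r\le n\le(e-2)r$.* Set $F_1=k^r$, and let $F_2/F_1$ be the image of an injection $k^n\to(D/k)\otimes k^r$. Such an injection is a representation of the Kronecker quiver with $e-1$ arrows. Morphisms of these flags are exactly morphisms of these representations. By convexity in $n$,
$$n^2+r^2-(e-1)nr\le(3-e)r^2<0.$$
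So no orbit is dense, and by (Q2) the general representation is indecomposable over $\bar k$.

The subspace $F_2$ contains no nonzero submodule exactly when $W\to\operatorname{Hom}_k(D,W/F_2)$ is injective. This condition is open, and it holds when $F_2\subseteq H^r$.

Finally, the $k$-points of an affine space cannot be covered by fewer than $|k|$ hypersurfaces defined over $\bar k$. Indeed, we can choose the coordinates successively, and each hypersurface excludes finitely many values at each step. Our nonempty open set therefore contains $|k|$ isomorphism classes over $k$. ∎

### Proof of Proposition 5

We adapt Ringel's universal extensions [Rin] to the possibly nonreduced ring $\Lambda$. Let $X$ be a flag of type $(r_0,n_0)$ from Lemma 7.

For both $(X,B)$ and $(B,X)$, the two middle terms of (1) are free $\Lambda$-modules. This follows from the freeness of the $\operatorname{gr}_jB$, from $\Lambda^*\cong\Lambda$, and from $\operatorname{Hom}_D(W_B,D)\cong W_B^*$. The map between the middle terms is injective, so it splits because $\Lambda$ is self-injective. Hence $\operatorname{Ext}(X,B)$ and $\operatorname{Ext}(B,X)$ are free over $\Lambda$, say of ranks $p$ and $p'$. By (2),
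$$p+p'=-\tfrac1e\big(\langle X,B\rangle+\langle B,X\rangle\big)=c_0r_0-n_0. \tag{9}$$

A basis of $\operatorname{Ext}(X,B)$ defines an extension
$$0\to B^p\to X'\to X\to0.$$
Its connecting map $\operatorname{Hom}(B^p,B)\to\operatorname{Ext}(X,B)$ is bijective, so $\operatorname{Hom}(X',B)=0$. By (6), $\operatorname{Ext}(B,X')\cong\operatorname{Ext}(B,X)$. A basis of this module defines
$$0\to X'\to\widetilde X\to B^{p'}\to0.$$
Here $\operatorname{Hom}(B,B^{p'})\to\operatorname{Ext}(B,X')$ is bijective, so every map $B\to\widetilde X$ lands in $X'$.

Since $\operatorname{Hom}(X',B)=\operatorname{Hom}(B,X)=0$, morphisms between flags constructed in this way preserve the filtrations $B^p\subseteq X'\subseteq\widetilde X$. In particular, $\widetilde X$ determines $X$ up to isomorphism.

Suppose an idempotent $\varphi$ of $\widetilde X$ induces zero on $X$. It maps $X'$ into $B^p$, and hence kills $X'$. It then factors through $B^{p'}$, so its image lies in $X'$. Thus $\varphi=\varphi^2=0$. Therefore $\widetilde X$ is indecomposable. Its subspace $F_2$ generates, because this is true of $X$ and $B$.

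Now let $(r,n)\in C_e$. By Lemma 7 we may assume $m=n-c_0r>0$. Put
$$(r_0,n_0)=\begin{cases}(r-2m,\ n-6m)&e=3,\\ (r-m,\ n-em)&e\ge4.\end{cases}$$
Then $n_0$ equals $12r-5n$ or $e(e-2)r-(e-1)n$, respectively, so $n_0\ge0$. Also $c_0r_0-n_0=m>0$, so Lemma 7 applies to $(r_0,n_0)$. By (9), the resulting flags $\widetilde X$ have type $(r,n)$. ∎

## 4. Finite fields and the proof of Theorem 1

The next argument is modelled on the change of lattice in Ribet's lemma [Rib].

**Proposition 8.** *Let $D$ be a commutative Frobenius algebra of dimension $e\ge3$ over a finite field $k$. For $(r,n)\in C_e$, there is an indecomposable flag of type $(r,n)$.*

*Proof.* Proposition 5 gives an indecomposable flag $X$ of this type over $D\otimes_k k((T))$. A *lattice* is a finitely generated $D[[T]]$-submodule $L$ that spans $W_X$ over $k((T))$. Put $L_j=L\cap F_j$, and equip $\overline L=L/TL$ with the subspaces $L_j/TL_j$.

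Call $L$ *admissible* if $\overline L$ is a flag of type $(r,n)$. By $(*)$, $F_2$ contains a basis of $W_X$, and this basis spans an admissible lattice. Choose an admissible $L$ minimizing $\dim_k\operatorname{End}(\overline L)$.

Suppose $\overline L=U\oplus V$ with $U,V\ne0$. Let $L^1\subset L$ be the preimage of $W_U$. We have $L^1_j/TL_j=F_jU$ and $TL_j/TL^1_j\cong F_jV$. This gives an exact sequence of flags
$$0\to V\to\overline{L^1}\to U\to0,$$
so $L^1$ is admissible. If this sequence did not split, left exactness of Hom would give
$$\dim\operatorname{End}(\overline{L^1})\le\dim\operatorname{Hom}(\overline{L^1},U\oplus V)<\dim\operatorname{End}(U\oplus V).$$
The second inequality is strict because $1_V$ would not extend to $\overline{L^1}$. Hence the sequence splits.

Repeat the construction with $L^1$ and a summand of $\overline{L^1}$ mapping isomorphically to $U$. We obtain lattices $L\supset L^1\supset L^2\supset\cdots$ with two properties:

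* Each $L^i_j$ maps onto $F_jU\subseteq\overline L$.
* The module $L/L^i$ is killed by $T^i$ and has length $i\dim_kW_V$ over $k[[T]]$.

Put $N=\bigcap_iL^i$. Since $L$ is compact, the first property shows that $N\cap F_j$ maps onto $F_jU$. The second shows that $L/N$ has $k[[T]]$-rank at least $\dim W_V$. Thus $N$ has rank at most $\dim W_U$.

Interchanging $U$ and $V$ gives a second submodule $N'$. By Nakayama's lemma,
$$L_j=(N\cap F_j)+(N'\cap F_j)\quad\text{for all }j.$$
The rank bounds force $L=N\oplus N'$. Inverting $T$ decomposes $X$, a contradiction. ∎

**Proof of Theorem 1.** For $(r_1,n)\in C_e$, Propositions 5 and 8 and Lemmas 3 and 4 give existence. They also give at least $|k|$ classes when $k$ is infinite.

For the opposite bound, let $\mathfrak c$ be the conductor of $R$ and put $G=\prod_i\overline R_i^{\,r_i}$. Every MCM module of the given rank is isomorphic to a module between $\mathfrak cG$ and $G$. When $k$ is infinite, the finite-length module $G/\mathfrak cG$ has at most $|k|$ submodules.

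It remains to treat $\Sigma_e\setminus C_e$.

* For $(0,1)$, take the cyclic module $R/\bigcap_{r_i=1}P_i$.
* For $(1,n)$ with $n\le e$, apply Lemma 3 to $M=\overline R_1$. This module is indecomposable and $\dim_kM/\mathfrak mM=e$.
* For $e=3$, let $(M,M')$ be the pair of type $(2,6)$ attached to $B$. A decomposition of $M$ would give an idempotent of $W_B$ that preserves $F_2=\Lambda$ and has three-dimensional image. By (6) this idempotent lies in $\Lambda$. This is impossible, since $W_B\cong\Lambda^2$ forces its image to have even dimension. So $M$ is indecomposable, and enlarging $M'$ also gives type $(2,5)$. Apply Lemma 3. ∎

**Remark.** The proof for $C_e$ works unchanged with $R_1=R/(P_1\cap\dots\cap P_h)$ and modules of constant rank over $R_1$, since $\overline R_1$ is still a principal ideal ring. Suppose this quotient has infinite type and multiplicity $e$. Then both conclusions of Theorem 1 hold whenever $r_1=\dots=r_h=r\ge1$ and $r_i\le c(e)r$ for $i>h$. No individual branch need have infinite type.

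## 5. Proof of Theorem 2: reduction, and the case $e\ge4$

The ring $A$ has normalization $K[[x]]$, and $\mathfrak m_AK[[x]]=xK[[x]]$. So it has multiplicity $e$, and it has infinite type by (DR). By Theorem 1, it suffices to show that the rank $(r,n)$ of an indecomposable MCM module $L$ over $A\times_kk[[y]]$ lies in $\Sigma_e$. If $r=0$, then $L\cong k[[y]]$. Assume $r\ge1$.

Write $L\subseteq M\oplus N$, where $M$ and $N$ are its projections to the two branches. Then $L\supseteq\mathfrak m_AM\oplus yN$. An element of $(L\cap N)\setminus yN$ would generate a summand of $N$, and hence of $L$. So $L\cap N=yN$.

With $M'=L\cap M$, it follows that $L$ is the fibre product of $M$ and $N$ over $M/M'\cong N/yN$. Decompositions of $N/yN$ lift to $N$, so $(M,M')$ is an indecomposable pair of type $(r,n)$. Since $M$ is free of rank $er$ over $k[[x]]$, we have $n\le er$. It therefore remains to prove
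$$n\le c(e)r\qquad\text{if } e\ge4,\ r\ge2,\quad\text{or if } e=3,\ r\ge3. \tag{10}$$
Put $G=K[[x]]M$ and $W=G/xG$, and identify $G$ with $W[[x]]$.

Let $e\ge4$ and $r\ge2$. Then $xG=\mathfrak m_AM\subseteq M'$. The subspaces $F_1=M'/xG$ and $F_2=M/xG$ form a flag over $K$. It is indecomposable, because a decomposition would lift to the pair.

Let $U$ be the largest $K$-subspace of $F_2$, and let $U'=KF_1$. Write
$$\dim_KU'=a_1-\rho,\qquad \dim_KW/U=a_3-\rho'.$$

First, $U\subseteq U'$. Otherwise choose $v\in U\setminus U'$ and a $K$-linear form $\psi$ with $\psi(U')=0$ and $\psi(v)=1$. Then $w\mapsto\psi(w)v$ is a nontrivial idempotent of the flag.

Next, the kernel of $K\otimes_kF_1\to W$ has $K$-dimension $\rho$. It therefore lies in $K\otimes V$ for some $V\subseteq F_1$ with $\dim_kV\le e\rho$. Suppose $v\in(F_1\cap U)\setminus V$. A form $F_1\to k$ that kills $V$ and sends $v$ to $1$ extends to a $K$-linear form $\psi$ on $W$. Again $w\mapsto\psi(w)v$ is a nontrivial idempotent of the flag. Hence $\dim_k(F_1\cap U)\le e\rho$.

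The same argument for the dual flag gives $\dim_kW/(F_2+U')\le e\rho'$.

Put $d=a_1+a_3=er-n$. The chain $U\subseteq U+F_1\subseteq U'\cap F_2\subseteq U'$ yields
$$e(d-\rho-\rho'-r)=\dim_kU'/U\ \ge\ (a_1-e\rho)+(a_3-e\rho').$$
Thus $(e-1)d\ge er$, which is (10).

## 6. Proof of Theorem 2 for $e=3$

In this case a pair carries more information than its flag. For flags of length five, define
$$E(X,Y)=\frac{\operatorname{Hom}_k(W_X,W_Y)}{\operatorname{Hom}_D(W_X,W_Y)+\{\varphi:\varphi F_1X\subseteq F_3Y,\ \varphi F_2X\subseteq F_4Y\}}.$$
This is the group (1) for the length-three flags $(F_1\subseteq F_2\subseteq W_X)$ and $(F_3\subseteq F_4\subseteq W_Y)$. So $E$ is half exact in each variable. Transposition gives $E(X,Y)\cong E(Y^*,X^*)$.

A *decorated flag* is $(X,\xi)$ with $\xi\in E(X,X)$. A morphism $(X,\xi)\to(Y,\eta)$ is a morphism of flags $f$ with $f\xi=\eta f$ in $E(X,Y)$.

Our pair satisfies $x^2G+xM\subseteq M'$. Thus (4) defines a flag $X$ of type $(r,n)$ over $K$. There is a $k$-linear map $\xi:W\to W$ with
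$$M'=(1+x\xi)F_1+xF_3+x^2G,\qquad M=(1+x\xi)F_2+xF_4+x^2G.$$
Adding to $\xi$ a map that sends $F_1$ into $F_3$ and $F_2$ into $F_4$ does not change the pair. Adding a $K$-linear map $\psi$ transforms the pair by the automorphism $1+x\psi$ of $G$.

Given an idempotent $f$ of $(X,\xi)$, we may therefore replace $\xi$ by $f\xi f+(1-f)\xi(1-f)$. Then $f$ extends to an idempotent of the pair. Consequently **$(X,\xi)$ is indecomposable**.

Define the additive function
$$\varepsilon(X)=n(X)-4d(X).$$
On our flag it equals $5n-12r$. We shall determine all indecomposable decorated flags with $\varepsilon>0$ after extending scalars.

**In §§6.1–6.3, the field $k$ is algebraically closed and $D=k^3$.** Write $W=W_1\oplus W_2\oplus W_3$ and $w_i=\dim W_i$.

### 6.1. Positive flags

Flags are representations of the quiver with a path $F_1\to F_2\to F_3\to F_4$ and three arrows $F_4\to W_i$. They form a full subcategory closed under summands. The Tits form is $q=\sum w_i^2-\sum_{i<j}a_ia_j$. Completing squares gives
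$$q=\frac{n\varepsilon}{12}+\sum_{i}\Big(w_i-\frac{n+d}3\Big)^2+\frac{(a_2-a_4)^2}4+\frac12\sum_{j\text{ odd}}\Big(a_j-\frac d3\Big)^2. \tag{11}$$

Call a flag *positive* if it is indecomposable and $\varepsilon>0$. Let $S_i$ and $S_i'$ be the one-dimensional flags with $W=W_i$ and with $a_2=1$ and $a_4=1$, respectively.

**Lemma 9.** *A positive flag $Y$ has the following properties.*

1. *Each projection $F_1\to W_i$ is injective, $F_4+W_i=W$ for each $i$, and $F_4=F_3+\sum_i(F_4\cap W_i)$.*
2. *$F_3\cap W_i=0$ unless $Y\cong S_i$. The projection $F_2\to W_i$ is onto unless $Y\cong S_i'$.*
3. *$Y$ is determined by its dimension vector. Either $\dim W\le2$ or $w_1=w_2=w_3\le2$.*

*Proof.* We have $n\ge4d+1$, and $q\le1$ by (Q1). So (11) gives $d\le2$. For $d=1,2$, the last term of (11) is at least $1/3$. This excludes $d=2$. For $d=1$ it forces
$$n=5,\qquad\{a_2,a_4\}=\{2,3\},\qquad w_1=w_2=w_3=2,\qquad q=1.$$

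Suppose $d=0$. Then $F_1=0$, $F_2=F_3$ and $F_4=W$, so the first assertion is trivial. A nonzero vector of $F_2\cap W_i$ spans a summand $S_i$. Together with the dual statement, this proves the second assertion. The flag is an indecomposable representation of a $D_4$ quiver, so $q=1$ and all $w_i\le1$. This proves the third.

Suppose $d=1$. The third assertion follows from (Q1). The flag has exactly two distinct proper nonzero subspaces, with successive steps $(b_1,b_2,b_3)$ a permutation of $(1,2,3)$. It is thus an indecomposable representation of a $\widetilde D_4$ quiver. The null root $\delta$ has all $w_i=b_j=1$, and (2) gives the defect $\langle\delta,Y\rangle=b_1-b_3\ne0$. By (Q3), the orbit of $Y$ is dense.

The first two assertions hold for a general flag of these dimensions, because $\dim W=6$, $w_i=2$, and
$$\dim F_1\le1,\qquad 2\le\dim F_2\le\dim F_3\le4,\qquad \dim F_4\ge5.$$
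They therefore hold for $Y$. ∎

Let $\mathcal P$ be the category of finite direct sums of positive flags.

**Lemma 10.** *If all three projections $F_1X\to W_i(X)$ are injective, then $E(X,Y)=0$ for $Y\in\mathcal P$. In particular, $E$ vanishes on $\mathcal P\times\mathcal P$.*

*Proof.* Let $\xi:W_X\to W_Y$ be linear. Since $F_4Y+W_i(Y)=W_Y$, we can subtract a $D$-linear map and assume that $\xi$ has image in $F_4Y$.

By Lemma 9(1), modulo $F_3Y$ the restriction of $\xi$ to $F_1X$ is a sum of maps into the spaces $F_4Y\cap W_i(Y)$. By injectivity, the $i$-th map factors through $W_i(X)$. Subtracting the resulting $D$-linear map gives $\xi F_1X\subseteq F_3Y$ and keeps the image in $F_4Y$. ∎

### 6.2. Costs

Let $\mathcal H$ be a $k$-linear functor, covariant or contravariant, from $\mathcal P$ to vector spaces. Define its *cost* $|\mathcal H|$ to be the least $c\in[0,\infty]$ with the following property: for each $\eta\in\mathcal H(Y)$, there is a decomposition $Y=Y'\oplus Y''$ such that $\varepsilon(Y')\le c$ and the component of $\eta$ in $\mathcal H(Y'')$ is zero.

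Call $\eta$ *minimal* if this component is nonzero for every decomposition with $Y''\ne0$. We need three facts.

* To bound $|\mathcal H|$, it suffices to bound $\varepsilon(Y)$ for minimal $\eta\in\mathcal H(Y)$. Indeed, we can split off summands with zero component until the element is minimal.
* If $\mathcal H'\to\mathcal H\to\mathcal H''$ is exact, then $|\mathcal H|\le|\mathcal H'|+|\mathcal H''|$. First decompose $Y$ for the image of $\eta$ in $\mathcal H''(Y)$. The remaining component lifts to $\mathcal H'(Y'')$, and we decompose $Y''$ for this lift.
* Suppose $\mathcal H$ vanishes on all positive flags except one flag $Y_0$, and $\dim\mathcal H(Y_0)=1$. A change of basis among the copies of $Y_0$ gives $|\mathcal H|\le\varepsilon(Y_0)$.

Put
$$\Phi(X)=\varepsilon(X)+|E(X,-)|+|E(-,X)|.$$
This function is invariant under duality and subadditive on exact sequences.

**Lemma 11.** *Suppose $F_1Z=kv\ne0$, $W_Z=Dv$, and $\dim W_Z\le2$. Then*
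$$\Phi(Z)+|\operatorname{Ext}(-,Z)|\le0.$$

*Proof.* Renumber so that $v$ has zero third component. Let $j$ be least with $F_jZ=W_Z$. We prove the bounds in the following table. In each column the four entries have nonpositive sum.

$$\begin{array}{c|rrrrr}
j&1&2&3&4&5\\ \hline
\varepsilon(Z)&-4&-3&-8&-3&-8\\
|E(Z,-)|\le&4&3&1&1&1\\
|E(-,Z)|\le&0&0&0&0&1\\
|\operatorname{Ext}(-,Z)|\le&0&0&1&1&5
\end{array}$$

For $j\ge2$, the quotient $W_Z/kv$ is a line. The $D$-linear maps $W_Y\to W_Z$ induce exactly those maps to this line that vanish on $W_3(Y)$. The definitions therefore give the following formulas, in which all subspaces on the right belong to $Y$:
$$\operatorname{Ext}(Y,Z)=(F_{j-1}\cap W_3)^*,\qquad
E(Y,Z)=\begin{cases}0&j\le3,\\ (F_{j-3}\cap W_3)^*&j=4,5.\end{cases}$$
Evaluation at $v$ also gives
$$E(Z,Y)=W/(F_3+W_1+W_2)\qquad(j\ge3).$$
By Lemma 9, these formulas prove all entries equal to $0$ or $1$. For the entries equal to $1$, the only contributing positive flag is $S_3$ or $S_3'$.

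*The entries $4$ and $3$.* Let $j\le2$. Define a flag $\widehat Z$ on $W_Z$ by $F_2=0$, $F_3=kv$ and $F_4=W_Z$. Then
$$\varepsilon(\widehat Z)=\varepsilon(Z),\qquad E(Z,-)=\operatorname{Ext}(\widehat Z,-).$$
Represent a minimal element $\eta$ by $0\to Y\to X\to\widehat Z\to0$. It suffices to show that $X$ has no positive summand, since then $\varepsilon(Y)\le-\varepsilon(Z)$.

Suppose $Y_0$ is such a summand, with retraction $\pi:X\to Y_0$. We claim that $\pi|_Y$ is a split epimorphism.

If $Y_0$ is not one of the $S_i'$, then $F_2Y_0$ generates it. So $\operatorname{Hom}(Y_0,\widehat Z)=0$ and $Y_0\subseteq Y$, which proves the claim.

If $Y_0=S_i'$, then $\operatorname{Hom}(\widehat Z,Y_0)=0$, so $\pi|_Y\ne0$. By Lemma 9(2), no other positive flag has a nonzero map to $S_i'$. The claim follows again.

Since $\pi|_Y$ extends to $X$, it sends $\eta$ to zero. This contradicts minimality.

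*The entry $5$.* Let $\eta\in(F_4Y\cap W_3(Y))^*$ be minimal, with $Y\ne0$. Extend it to a linear form on $W_3(Y)$. This gives a representation of our quiver with an additional arrow $W_3\to k$. By minimality this representation is indecomposable. So (Q1) gives $q(Y)+1-w_3\le1$.

Put $t=w_3-(n+d)/3$, where all invariants refer to $Y$. Since $d<n/4$, equation (11) gives
$$\frac{n\varepsilon}{12}+t^2\le q(Y)\le w_3\le\frac{5n}{12}+t.$$
Hence $n\varepsilon\le5n+3$. As $n\ge\varepsilon$, this forces $\varepsilon\le5$. ∎

### 6.3. Decorated flags with $\varepsilon>0$

Let $b(X)$ be the sum of $\varepsilon$ over the positive summands in a Krull–Schmidt decomposition of $X$.

**Lemma 12.** *Every flag satisfies $\Phi(X)\le b(X)$.*

*Proof.* Induct on $\dim W_X$. If both $X$ and $X^*$ satisfy the hypothesis of Lemma 10, then $\Phi(X)=\varepsilon(X)\le b(X)$.

Otherwise, by duality we may assume that some nonzero $v\in F_1X$ has a zero component. Choose such a $v$ with as few nonzero components as possible. The flag $Z$ induced on $Dv$ then satisfies the hypothesis of Lemma 11. Consider
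$$0\to Z\to X\to X/Z\to0.$$
Let $Y$ be the sum of the positive summands in a decomposition of $X/Z$. By the definition of cost, $Y=Y'\oplus Y''$, where $\varepsilon(Y')\le|\operatorname{Ext}(-,Z)|$ and the extension splits over $Y''$. Then $Y''$ is isomorphic to a summand of $X$. Hence
$$b(X/Z)\le b(X)+|\operatorname{Ext}(-,Z)|.$$
By subadditivity, induction and Lemma 11,
$$\Phi(X)\le\Phi(Z)+b(X/Z)\le\Phi(Z)+|\operatorname{Ext}(-,Z)|+b(X)\le b(X).\qquad∎$$

**Proposition 13.** *If $(X,\xi)$ is an indecomposable decorated flag and $\varepsilon(X)>0$, then $X$ is a positive flag and $\xi=0$.*

*Proof.* Write $X=X_0\oplus Y$ with $b(X_0)=0$ and $Y\in\mathcal P$. Apply the definition of cost successively to the two off-diagonal components of $\xi$. This gives $Y=Y'\oplus Y''$ such that the components in $E(X_0,Y'')$ and $E(Y'',X_0)$ vanish, and
$$\varepsilon(Y')\le|E(X_0,-)|+|E(-,X_0)|\le-\varepsilon(X_0).$$
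The last inequality is Lemma 12. Thus $\varepsilon(Y'')\ge\varepsilon(X)>0$.

By Lemma 10, $E(Y,Y)=0$. So $(Y'',0)$ is a nonzero summand of $(X,\xi)$. It must be all of $(X,\xi)$, and then $Y''$ is indecomposable. ∎

### 6.4. Descent

Return to the finite field $k$ and the indecomposable decorated flag $(X,\xi)$ obtained from $L$. Suppose $5n>12r$.

Its endomorphism algebra is finite and local, so by Wedderburn's theorem its residue ring is a finite field. Endomorphism algebras commute with extension of scalars. Hence over $\bar k$, the decorated flag is a sum of pairwise nonisomorphic indecomposables that form one Galois orbit. They have the same value of $\varepsilon$, and this value is positive.

By Proposition 13, these summands are positive flags with zero decoration. Galois conjugation fixes the $a_j$ and permutes $w_1,w_2,w_3$ cyclically. By Lemma 9(3), there is either one summand, of dimension at most $6$, or there are at most three, each of dimension at most $2$. In both cases $3r\le6$.

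This proves (10) for $e=3$ and completes the proof of Theorem 2. ∎
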